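\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Resolution of general rank 2 bundles with odd determinant]{The minimal free resolution of general rank 2 bundles with odd determinant on the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $n\ge6$, we prove that the general bundle in the Hartshorne component of the moduli space of stable rank 2 bundles on $\PP^3$ with $c_1=-1$ and $c_2=n$ has natural cohomology and the minimal free resolution predicted by its Hilbert polynomial. Earlier work of Rahavandrainy on this problem covers one third of the values of $n$. The proof degenerates the bundle to a direct sum of two twisted ideal sheaves, each defining a union of a rational curve, lines and many general points.
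\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hartshorne and Hirschowitz showed that stable rank 2 bundles on $\PP^3$ with \emph{natural cohomology} exist for $c_1=0$, $c_2>0$ and for $c_1=-1$, $c_2\ge6$ even, see \cite{HH82,HH88,Hi87}. Natural cohomology means that each twist has at most one nonzero cohomology group, so the Hilbert function of the module $H^0_*(\E)$ is known. The next problem is to find the minimal free resolution of this module for a general bundle. One expects it to be as small as the Hilbert function allows.

Here is the prediction for $c_1=-1$ and $c_2=n$. Define integers $v>0$ and $r$ by
\begin{equation}\label{vr}
v(v+1)\le 3n<(v+1)(v+2),\qquad r=3n-v(v+1).
\end{equation}
As $n$ is even, so is $r$, and $0\le r\le 2v$. Set
\begin{equation}\label{chi}
\begin{aligned}
\chi_0&=\tfrac16(2v+3)(2v+2-r), &\qquad \chi_1&=\tfrac16\big(8v^2+8v-6-r(6v+7)\big),\\
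\chi_2&=\tfrac16\big(4v^2-2v-r(6v+5)\big), & \chi_3&=-\tfrac16(2v+1)r .
\end{aligned}
\end{equation}
With $a^{\pm}=\max\{0,\pm a\}$, the \emph{expected resolution} is
\begin{equation}\label{res}
0\to
\begin{matrix}\OO(-v-2)^{\chi_2^+}\\ \oplus\\ \OO(-v-3)^{\chi_3^-}\end{matrix}
\to
\begin{matrix}\OO(-v-1)^{\chi_1^+}\\ \oplus\\ \OO(-v-2)^{\chi_2^-}\end{matrix}
\to
\begin{matrix}\OO(-v)^{\chi_0}\\ \oplus\\ \OO(-v-1)^{\chi_1^-}\end{matrix}
\to\E\to0 .
\end{equation}

The known results are due to Rahavandrainy, who uses the m\'ethode d'Horace:
\begin{itemize}
\item for even determinant, he computed the resolution of the general instanton bundle \cite{Ra97};
\item for odd determinant, he treated in \cite{Ra10} the range $n>(v+2)(2v^2+3v-1)/(6v+7)$, which is the range $\chi_1<0$.
\end{itemize}
The condition $\chi_1<0$ holds for one third of the even integers, in the sense of density, and in that range the generators of lowest degree are expected to have no linear syzygies. To our knowledge, the problem has remained open for the other two thirds.

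We solve it for all even $n\ge6$. The moduli space $\mathcal{B}(-1,n)$ of stable rank 2 bundles with $c_1=-1$ and $c_2=n$ is reducible in general \cite{BM85,Ein88}, so a component has to be specified. We take the \emph{Hartshorne component} $\mathcal{H}(n)$, which contains the bundles associated with disjoint unions of conics \cite{H78}. Theorem \ref{main} states that its general member has natural cohomology and the resolution \eqref{res}. The proof does not use \cite{Ra10}, and we do not compare $\mathcal{H}(n)$ with the component considered there.

The main idea is that the closure of $\mathcal{H}(n)$ contains sheaves $\I_{X_1}\oplus\I_{X_2}(-1)$ in which each $X_i$ consists, essentially, of a general rational curve of degree about $n/2$ and about $n$ general points. There are so many points that, in the relevant degree, the syzygies of the curve alone are governed by Castelnuovo--Mumford regularity. The effect of the points is then controlled by a stability argument, with no induction on the degree.

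Section \ref{sec:res} translates the problem into cohomological conditions. Section \ref{sec:serre} describes a family of torsion free sheaves in the closure of $\mathcal{H}(n)$, and Section \ref{sec:split} degenerates them to direct sums. The syzygies of the summands are computed in Section \ref{sec:syz}. It remains to choose numerical data for the two summands, which is done for small $n$ in Section \ref{sec:small} and for large $n$ in Section \ref{sec:large}. The main theorem is deduced in Section \ref{sec:main}.

Several ingredients have close precedents. Obtaining general bundles by deforming sheaves that are not locally free is the method of \cite{HH82}. Section \ref{sec:serre} adapts to odd determinant the elementary transformations along rational curves of Jardim, Markushevich and Tikhomirov \cite{JMT}, including their induction through reducible curves. Reading syzygies of points as an interpolation problem for $\Omega^p$ is the approach of \cite{HS96}. The exchange argument in Lemma \ref{interp} is a variant of the stationarity arguments for secant varieties in \cite{Ad87,BC}.

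We work over $\mathbb{C}$, and write $\OO=\OO_{\PP^3}$ and $h_B(t)=h^0(\I_B(t))$.

\section{Resolutions of rank 2 bundles with odd determinant}\label{sec:res}

Let $V=H^0(\OO(1))$ and $\G_p=\Omega^p_{\PP^3}(p)$. The bundles $\G_1$ and $\G_2\simeq T_{\PP^3}(-2)$ have rank 3 and no sections, and $\G_3\simeq\OO(-1)$. The Koszul complex gives exact sequences
\begin{gather}
0\to\G_p\to\Lambda^pV\otimes\OO\to\Lambda^{p-1}V\otimes\OO(1)\to\dots\to\OO(p)\to0,\label{right}\\
0\to\OO(p-4)\to\dots\to\Lambda^{p+1}V\otimes\OO(-1)\to\G_p\to0.\label{left}
\end{gather}
By \eqref{left}, a $w$-regular sheaf $\F$ satisfies
\begin{equation}\label{reg}
H^i(\F\otimes\G_p(w))=0\quad\text{for all } i>0 .
\end{equation}

\begin{defi}
A sheaf $\F$ is \emph{natural in degree $w$} if $H^0(\F(w-1))=H^1(\F(w))=0$. It is \emph{$p$-minimal in degree $w$} if $h^0(\F\otimes\G_p(w))\le\chi(\F\otimes\G_p(w))^+$, and \emph{minimal in degree $w$} if this holds for $p=1$ and $p=2$.
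\end{defi}

These conditions are open in flat families. A rank 2 bundle $\E$ with $c_1=-1$ and $c_2=n$ has Hilbert polynomial
\begin{equation}\label{hp}
\chi(\E(t))=\tfrac16(2t+3)\big((t+1)(t+2)-3n\big).
\end{equation}
From \eqref{right} we see that the numbers in \eqref{chi} are $\chi_p=\chi(\E\otimes\G_p(v))$.

\begin{Lemma}\label{betti}
If such a bundle $\E$ is $(v+1)$-regular, and is natural and minimal in degree $v$, then \eqref{res} is the sheafified minimal free resolution of $H^0_*(\E)$.
\end{Lemma}

\begin{proof}
The module $M=H^0_*(\E)$ vanishes in degrees below $v$ and is $(v+1)$-regular. Hence its only possibly nonzero Betti numbers are $b_{p,p+v}$ and $b_{p,p+v+1}$. The Koszul complex of $M$ in degree $p+v$ is
$$\Lambda^pV\otimes M_v\to\Lambda^{p-1}V\otimes M_{v+1}\to\dots\to M_{v+p},$$
and $\dim M_t=\chi(\E(t))$ for $t\ge v$. Comparing with \eqref{right}, we get
$$b_{p,p+v}=h^0(\E\otimes\G_p(v)),\qquad b_{p,p+v}-b_{p-1,p+v}=\chi_p .$$
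The hypotheses give $b_{p,p+v}\le\chi_p^+$ for $0\le p\le3$. So $b_{p,p+v}=\chi_p^+$ and $b_{p-1,p+v}=\chi_p^-$. Finally, $M$ has depth at least 2, so the resolution has length at most 2.
\end{proof}

\section{Serre construction and the Hartshorne component}\label{sec:serre}

Let $Y=C_0\sqcup\dots\sqcup C_{n/2}$ be a disjoint union of smooth conics. The extensions
\begin{equation}\label{serre}
0\to\OO(-2)\to\E\to\I_Y(1)\to0
\end{equation}
are classified by $H^0(\omega_Y(1))\simeq\mathbb{C}^{n/2+1}$. When no coordinate of the class vanishes, $\E$ is a stable bundle with $c_1=-1$ and $c_2=n$, see \cite[Section 3]{H78}. We call these \emph{Hartshorne bundles}. They form an irreducible family.

Put $\A=\OO\oplus\OO(-1)$. For a smooth rational curve $C$ of even degree $e$, let $\Theta_C$ be the line bundle of degree $3e/2-1$ on $C$.

\begin{defi}
Let $\T_n$ be the set of kernels of surjections $\A\to\bigoplus_i\Theta_{C_i}$, where the $C_i$ are disjoint smooth rational curves of even degrees adding up to $n$, and all but at most one of them are conics.
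\end{defi}

The sheaves in $\T_n$ have the Hilbert polynomial \eqref{hp}. Those with given degrees of the $C_i$ form an irreducible family. To connect these families we use nodal curves. A \emph{tree} is a connected nodal curve of arithmetic genus 0.

\begin{Lemma}\label{smooth}
Let $\Gamma\subset\PP^3$ be a tree, and let $\Q=\bigoplus\Q_i$, where $\Q_i$ is a line bundle of degree at least $-1$ on the $i$-th component of $\Gamma$. Then every surjection $\A\to\Q$ is a limit, in the Quot scheme, of surjections from $\A$ onto line bundles on smooth rational curves.
\end{Lemma}

\begin{proof}
Assign each node to one of the two components through it, and let $D_i$ be the divisor of nodes assigned to the $i$-th component. Trivialize the fibres of the $\Q_i(D_i)$ at the nodes. For $s\in\mathbb{C}$, consider the subsheaf of $\bigoplus\Q_i(D_i)$ defined by the conditions $u_i(P)=s\,u_{i'}(P)$, where $P$ is a node assigned to $i$ and $i'$ is the other component through $P$. This is a flat family. Its member at $s=0$ is $\Q$, and the others are line bundles on $\Gamma$.

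The curve $\Gamma$ is smoothable in $\PP^3$ because $H^1(T_{\PP^3}|_\Gamma)=0$, and line bundles extend along deformations of curves. Since $\Ext^1(\A,\Q)=0$, the surjection extends along each of these two deformations.
\end{proof}

\begin{Lemma}\label{unobs}
Let the $C_i$ be smooth rational curves of even degree. Assume that each of them meets the union of the others in at most one point, which is a node of $\bigcup C_i$. If $\F$ is the kernel of a surjection $\A\to\Q=\bigoplus\Theta_{C_i}$, then $\Ext^2(\F,\F)=0$.
\end{Lemma}

\begin{proof}
By Serre duality we must show that the middle term vanishes in the exact sequence
$$\Hom(\F,\Q(-4))\to\Ext^1(\F,\F(-4))\to\Ext^1(\F,\A(-4)).$$
The last term is $\Ext^2(\Q,\A(-4))\simeq\Ext^1(\A,\Q)^\vee=0$.

For the first term, fix $C=C_i$, of degree $e$, and let $\F'=\ker(\A\to\Theta_C)$. Let $P$ be the node on $C$, or any point of $C$ if there is none. The ideal of the other curves multiplies $\F'$ into $\F$. Hence a nonzero map $\F\to\Theta_C(-4)$ induces a nonzero map $\F'|_C\to\Theta_C(-4)(P)$. There is an exact sequence
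$$0\to N_C^\vee\otimes\Theta_C\to\F'|_C\to\Theta_C^{-1}(-1)\to0 .$$
The line bundle $\Theta_C^2(-3)(P)$ has degree $-1$. Moreover, $N_C(-1)$ is globally generated of degree $2e-2$, so $N_C(-4)(P)$ has no sections. Thus no such map exists.
\end{proof}

\begin{prop}\label{comp}
The Hartshorne bundles lie in a unique irreducible component $\mathcal{H}(n)$ of $\mathcal{B}(-1,n)$. It is generically smooth of dimension $8n-5$, and every sheaf in $\T_n$ is a flat limit of bundles in $\mathcal{H}(n)$.
\end{prop}

\begin{proof}
The sheaves of Lemma \ref{unobs} are smooth points of the stack of coherent sheaves, so each of them lies on exactly one of its components.

The extension \eqref{serre} with class $(1,0,\dots,0)$ is the pullback of the Koszul sequence $0\to\OO(-2)\to\A\to\I_{C_0}(1)\to0$ along $\I_Y\subset\I_{C_0}$. Its middle term is the kernel of a surjection $\A\to\bigoplus_{i\ge1}\OO_{C_i}(1)$, and $\OO_{C_i}(1)=\Theta_{C_i}$. Hence a unique component contains all Hartshorne bundles, and it contains the members of $\T_n$ defined by conics. It is generically smooth, and Riemann--Roch gives $\dim\mathcal{H}(n)=1-\chi(\E,\E)=8n-5$.

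Now take a sheaf as in Lemma \ref{unobs} for which a curve of degree $e$ meets one conic, the other curves being disjoint conics. Moving that conic away shows that this sheaf is a limit of members of $\T_n$ with largest degree $e$. By Lemma \ref{smooth}, it is also a limit of members of $\T_n$ with largest degree $e+2$. So the two families lie on the same component, and we conclude by induction on $e$.
\end{proof}

\section{Decomposable limits}\label{sec:split}

\begin{defi}
A \emph{general scheme of type $(m,c,j,k)$} is a disjoint union $X=Y\cup K\cup Z$, where
\begin{itemize}
\item $Y$ is a general union of a smooth rational curve $R$ of degree $m-c+1\ge2$ and $c-1$ lines;
\item $K$ consists of $k$ general points on a general line meeting $R$;
\item $Z$ consists of $j$ general points of $\PP^3$.
\end{itemize}
Two types $(m_1,c_1,j_1,k)$ and $(m_2,c_2,j_2,0)$ form an \emph{admissible pair} for $n$ if $k=0$ or $c_2\ge2$, and if, with $e_i=m_i-c_i+1$,
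\begin{gather}
m_1+m_2=n,\qquad c_1+c_2+j_1+j_2+k=\tfrac32n+m_2,\label{adm1}\\
e_2\le j_1,\qquad 2j_1+c_1\le4e_2,\qquad 2j_2+c_2\le 4e_1 .\label{adm2}
\end{gather}
\end{defi}

\begin{prop}\label{split}
For every admissible pair there is an irreducible family of pairs $(X_1,X_2)$ of subschemes of $\PP^3$ such that:
\begin{enumerate}
\item each sheaf $\I_{X_1}\oplus\I_{X_2}(-1)$ is a flat limit of members of $\T_n$;
\item for $i=1,2$, the map $(X_1,X_2)\mapsto X_i$ dominates the family of schemes of the $i$-th type.
\end{enumerate}
The same holds if $K$ is instead distributed over at most $c_2-1$ general lines meeting $R$.
\end{prop}

\begin{proof}
Let $Y_i$ be a disjoint union of a smooth rational curve $R_i$ of degree $e_i$ and $c_i-1$ lines. We require $\Gamma=Y_1\cup Y_2$ to be a tree in which $R_1$ meets every component of $Y_2$ and $R_2$ meets every component of $Y_1$. Away from the nodes, mark a set $Z_1$ of $j_1$ points on $R_2$, a set $K$ of $k$ points on the lines of $Y_2$, and a set $Z_2$ of $j_2$ points on $R_1$. These data form an irreducible family. Put
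$$X_1=Y_1\cup K\cup Z_1,\qquad X_2=Y_2\cup Z_2 .$$

(1) Let $\Q_1=\OO_{Y_1}(Z_2)$ and $\Q_2=\OO_{Y_2}(Z_1+K)\otimes\OO(-1)$, with canonical sections $\varphi_1\in H^0(\Q_1)$ and $\varphi_2\in H^0(\Q_2(1))$. Since $j_1\ge e_2$, these line bundles have degree at least $-1$ on every component, and at least 0 on every component carrying marked points. So we can choose $\psi_1\in H^0(\Q_1(1))$ and $\psi_2\in H^0(\Q_2)$ that do not vanish at the marked points. Consider
$$\Phi_s=\begin{pmatrix}\varphi_1&s\psi_1\\ s\psi_2&\varphi_2\end{pmatrix}:\ \OO\oplus\OO(-1)\longrightarrow\Q_1\oplus\Q_2 .$$
For general $s$ this map is surjective. By \eqref{adm1} we have $\chi(\Q_1\oplus\Q_2)=3n/2$, so Lemma \ref{smooth} shows that $\ker\Phi_s$ is a limit of members of $\T_n$.

Let $\F_0\subset\A$ be the flat limit of $\ker\Phi_s$ as $s\to0$. Away from the marked points $\Phi_0$ is surjective, so $\F_0$ agrees there with $\I_{Y_1}\oplus\I_{Y_2}(-1)$. Near $z\in Z_2$, in a suitable basis $\epsilon_1,\epsilon_2$ of the two summands, $\Phi_s$ sends $f_1\epsilon_1+f_2\epsilon_2$ to $(tf_1+sf_2)|_{Y_1}$, where $t$ restricts to a parameter of $Y_1$ at $z$. Its kernel contains $\I_{Y_1}\epsilon_1$, $\I_{Y_1}\epsilon_2$ and $s\epsilon_1-t\epsilon_2$. Hence $\F_0$ contains $\I_{Y_1}\epsilon_1\oplus\I_z\epsilon_2$. The situation at the points of $Z_1\cup K$ is symmetric. Thus $\F_0\supset\I_{X_1}\oplus\I_{X_2}(-1)$. Both sheaves have the same Hilbert polynomial by \eqref{adm1}, so they are equal.

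(2) The normal bundle of a general rational curve of degree $e\ge3$ in $\PP^3$ is $\OO_{\PP^1}(2e-1)^2$, see \cite{GS80,EV81}, and that of a conic is $\OO_{\PP^1}(2)\oplus\OO_{\PP^1}(4)$. Let $N$ be the normal bundle of $R_2$. By \eqref{adm2},
$$H^1(N(-Z_1))=0,\qquad h^0(N(-Z_1))=4e_2-2j_1\ge c_1 .$$
Choose the $c_1$ nodes $P$ on $R_2$, and the tangent directions of $Y_1$ at them, to be general. Then the map
$$H^0(N)\to N|_{Z_1}\oplus\bigoplus_P N_P/T_PY_1$$
is surjective. So every first order deformation of $(Y_1,Z_1)$ can be followed by $R_2$, and the map to the family of all $(Y_1,Z_1)$ is dominant. The lines of $Y_2$ are only required to meet $R_1$, so $K$ is general in the stated sense. The argument for $X_2$ is the same, with $R_1$ in place of $R_2$.
\end{proof}

The schemes $X_1$ and $X_2$ are not independent, since the isolated points of each lie on the curve of the other. This causes no difficulty, because the cohomology of a direct sum is computed one summand at a time.

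\section{Syzygies of rational curves, lines and points}\label{sec:syz}

We will use the following theorem of Hartshorne and Hirschowitz \cite{HH85}; the case without lines is in \cite{Hi81}.

\begin{Theorem}\label{HH}
A general disjoint union $Y\subset\PP^3$ of a smooth rational curve and any number of lines has maximal rank. That is, if $Y$ has degree $m$ and $c$ components, then $h_Y(t)=\big(\binom{t+3}{3}-mt-c\big)^+$ for all $t\ge0$.
\end{Theorem}

\subsection{Two interpolation lemmas}

The first lemma deals with the collinear points.

\begin{Lemma}\label{chow}
Let $W$ be a space of forms of degree $t$ whose restriction to a general line has rank $\rho$, and let $R$ be an integral curve of degree $e$. Then the restriction of $W$ to a general line meeting $R$ has rank at least $\rho-\lfloor t(t+1)/(2e)\rfloor$.
\end{Lemma}

\begin{proof}
Let $\rho-\mu$ be the rank in question. Over a general pencil of lines, the restriction maps form a morphism $W\otimes\OO_{\PP^1}\to\bigoplus_{i=0}^t\OO_{\PP^1}(i)$ of generic rank $\rho$. A nonzero $\rho\times\rho$ minor has degree at most $t(t+1)/2$. It vanishes to order at least $\mu$ at each of the $e$ lines of the pencil that meet $R$.
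\end{proof}

The second lemma deals with the general points. For a space of sections $W$ and a finite set $Z$, let $W(-Z)$ be the subspace of sections vanishing on $Z$.

\begin{Lemma}\label{interp}
Let $\G$ be a vector bundle of rank $\rho\le3$ on an integral variety, and let $W\subset H^0(\G)$ have finite dimension $D$. For $0<s<\rho$, assume that $\dim(W\cap H^0(\G'))\le A_s$ for every saturated subsheaf $\G'$ of rank $s$. Let $Z$ consist of $j$ general points, and assume $D\ne3j$ if $\rho=3$. Then
$$\dim W(-Z)\le\max\big\{0,\ D-\rho j,\ A_s-sj\ \ (0<s<\rho)\big\}.$$
\end{Lemma}

\begin{proof}
For general points $p_1,\dots,p_i$, let $\G(p_1,\dots,p_i)$ be the saturation of the subsheaf generated by $W(-p_1-\dots-p_i)$, and let $\rho_{i+1}$ be its rank. Then $\rho_1\ge\rho_2\ge\cdots$, and the $i$-th general point imposes exactly $\rho_i$ new conditions.

Suppose that $\rho_i=\rho_{i+1}$. The sheaf $\G(p_1,\dots,p_i)$ is contained in each of the $i$ sheaves obtained by omitting one point, and has the same rank. So all these sheaves coincide. In other words, $\G(p_1,\dots,p_{i-1})$ does not change when one point is replaced by a new general point. Replacing the points one at a time, we see that it is a fixed subsheaf $\G'$, independent of the general points. Consequently
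\begin{equation}\label{fixed}
W(-Z)=\big(W\cap H^0(\G')\big)(-Z)\qquad\text{if } j\ge i-1 .
\end{equation}

We now argue by induction on $\rho$. We may assume that $j\ge1$ and $W(-Z)\ne0$, so that $\rho_{j+1}\ge1$. If $\rho_j=\rho$, then $\dim W(-Z)=D-\rho j$. If $0<\rho_i=\rho_{i+1}<\rho$ for some $i\le j+1$, we use \eqref{fixed} and apply the induction hypothesis to $\G'$, on the open set where it is a subbundle. Otherwise $\rho>\rho_j>\rho_{j+1}>\rho_{j+2}$. This forces $\rho=3$, $(\rho_j,\rho_{j+1},\rho_{j+2})=(2,1,0)$ and $\rho_i=3$ for $i<j$. Then $D=3j$, which was excluded.
\end{proof}

\subsection{Subsheaves of $\G_1$ and $\G_2$}

Let $B$ be a disjoint union of a smooth rational curve $R$ of degree at least 2, lines and points. Fix $w\ge3$ and $p\in\{1,2\}$, and put $W=H^0(\I_B\otimes\G_p(w))$.

A saturated rank one subsheaf of $\G_p$ is the image of a map $\theta:\OO(-a)\to\G_p$ with $a\ge1$ that vanishes in codimension at least 2. The elements of $W$ lying in it form the space
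$$W_\theta=\{g\theta\ :\ \deg g=w-a,\ g\text{ vanishes on each component of $B$ on which }\theta\not\equiv0\}.$$
We denote by $\beta$ a number such that $\dim W_\theta\le\beta$ whenever $a\ge2$.

\begin{Lemma}\label{beta}
One can take
\begin{enumerate}
\item $\beta=\max\{10,h_R(w-2)\}$, if $h_R(w-3)\le1$;
\item $\beta=4$, if $h_R(w-2)\le1$;
\item $\beta=2$, if $h_R(w-2)\le1$, $h_B(w-1)\le1$ and $B$ is the union of $R$ and one line.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\theta$ does not vanish on $R$, then $\dim W_\theta\le h_R(w-2)$. Suppose that it does. The coordinates of $\theta$ in $\Lambda^pV\otimes\OO(a)$ are not all proportional, since $H^0(\G_p)=0$. Hence $h_R(a)\ge2$. This gives $\deg g\le2$ in case (1) and $\deg g\le1$ in cases (2) and (3). In case (3), if $\deg g=1$, the same reasoning shows that $\theta$ does not vanish on the line, so $g$ does.
\end{proof}

\begin{Lemma}\label{bounds}
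Assume $h_B(w)>0$, and let $L$ be a general line. The bounds required in Lemma \ref{interp} hold for $W\subset H^0(\G_p(w))$ with
\begin{align*}
A_1&=\max\{\beta,\ h_R(w-1)\}, & A_2&=h_B(w)+\max\{h_B(w-1),\ \beta-1\} &&\text{if } p=1,\\
A_1&=\max\{\beta,\ h_B(w-1)+1\}, & A_2&=h_{B\cup L}(w)+\beta &&\text{if } p=2 .
\end{align*}
If $p=2$ and $h_R(w-2)=0$, one can also take $A_2=h_{B\cup L}(w)+1$.
\end{Lemma}

\begin{proof}
A nonzero section of $\G_1(1)$ vanishes at most on a line, and a nonzero section of $\G_2(1)$ vanishes at a single point. This gives the values of $A_1$. Now let $\G'\subset\G_p$ be saturated of rank 2.

Let $p=1$. Then $\G'$ is the kernel of a map $\xi:\G_1\to\OO(a-1)$ with $a\ge1$ that vanishes in codimension at least 2. A general point $P$ defines a map $\partial_P:\G_1\to\I_P$. The section $\theta=\xi\wedge\partial_P$ of $\G_1(a)$ vanishes in codimension at least 2, because the $\partial_P$ generate $\G_1^\vee$. So $\theta$ generates the kernel of $\partial_P$ on $\G'$, and
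$$\dim\big(W\cap H^0(\G'(w))\big)\le h_B(w)-1+\dim W_\theta .$$
If $a\ge2$, the last term is at most $\beta$. In any case, $\theta$ vanishes on a component of $B$ only if $\xi$ does. If $a=1$, then $\xi$ has a single zero, so $\dim W_\theta\le h_B(w-1)+1$.

Let $p=2$. Then $\G'$ is the kernel of a map $\omega:\G_2\to\OO(a-2)$ with $a\ge2$, that is, of a twisted 1-form $\omega\in H^0(\G_1(a-1))$, which vanishes in codimension at least 2. The line $L=\{l_1=l_2=0\}$ defines $\omega_L=l_1dl_2-l_2dl_1:\G_2\to\I_L$. At a point where $\omega\ne0$, the section $\theta=\omega\wedge\omega_L$ of $\G_2(a)$ vanishes only if $L$ passes through the point or lies in the plane defined there by $\omega$. These are conditions of codimension 2 on $L$. So for general $L$ the section $\theta$ vanishes in codimension at least 2, and
$$\dim\big(W\cap H^0(\G'(w))\big)\le h_{B\cup L}(w)+\dim W_\theta\le h_{B\cup L}(w)+\beta .$$
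Finally, suppose that $h_R(w-2)=0$ and $W_\theta\neq0$. Then $\theta$ vanishes on $R$, hence so does $\omega$. Thus $a-1\ge w-1$ and $\dim W_\theta=1$.
\end{proof}

\subsection{A numerical criterion}

For a scheme $X$ of type $(m,c,j,k)$ and $w\ge3$, set
\begin{equation}\label{xy}
\begin{aligned}
x&=\chi(\I_X(w))=\tbinom{w+3}{3}-mw-(c+j+k),\\
y&=-\chi(\I_X(w-1))=m(w-1)+(c+j+k)-\tbinom{w+2}{3}.
\end{aligned}
\end{equation}
By \eqref{right} and \eqref{left}, the numbers $\kappa_p=\chi(\I_X\otimes\G_p(w))$ are
\begin{equation}\label{kappa}
\kappa_1=2x-y-w-2,\qquad\kappa_2=x-2y-w-1 .
\end{equation}

\begin{prop}\label{crit}
Let $X=Y\cup K\cup Z$ be a general scheme of type $(m,c,j,k)$ with $x,y\ge0$, and let $B=Y\cup K$. If $k>0$, assume that $k\le w-2$, $j\ge2$ and $\deg R>w(w+1)/6$.
\begin{enumerate}
\item $\I_X$ is natural in degree $w$. If $y=0$, it is also minimal in degree $w$.
\item Assume that $0<y\le j$, that $y\le j-2$ if $k>0$, and that $\beta\le j$. If $\kappa_p\ne0$ and the inequality $(C_p)$ below holds, then $\I_X$ is $p$-minimal in degree $w$:
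\begin{gather*}
\max\{k+(c-1)w-y,\ \ x-y,\ \ x+\beta-j-1\}\le\kappa_1^+,\tag{$C_1$}\\
x+k+\beta-j-w-1\le\kappa_2^+.\tag{$C_2$}
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
Let $t\in\{w-1,w\}$. Theorem \ref{HH}, applied to $Y$ and to $Y\cup L$, shows that the restriction of $H^0(\I_Y(t))$ to a general line $L$ has rank $\min\{h_Y(t),t+1\}$. If $k>0$, Lemma \ref{chow} shows that this rank drops by at most 2 on a general line meeting $R$. Therefore $K$ imposes at least $\min\{k,h_Y(t)-2\}$ conditions on $H^0(\I_Y(t))$.

(1) We have $h_Y(w)=x+j+k$ and $h_Y(w-1)=(j+k-y)^+$. It follows that $h_B(w)=x+j$ and $h_B(w-1)\le j$. Adding $j$ general points gives $h_X(w)=x$ and $h_X(w-1)=0$. Since $H^i(\I_X(t))=0$ for $i\ge2$ and $t\ge0$, the sheaf $\I_X$ is natural in degree $w$. If $y=0$, then $\I_X$ is $w$-regular, and \eqref{reg} applies.

(2) Now $h_B(w-1)=j-y=\chi(\I_B(w-1))$, so $\I_B$ is $w$-regular. By \eqref{reg}, the space $W=H^0(\I_B\otimes\G_p(w))$ has dimension $\kappa_p+3j\ne3j$. Theorem \ref{HH} also gives
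$$h_R(w-1)=j-y+k+(c-1)w,\qquad h_{B\cup L}(w)\le h_{Y\cup L}(w)=(x+j+k-w-1)^+ .$$
With the bounds of Lemma \ref{bounds}, the hypotheses yield $A_1-j\le\kappa_p^+$ and $A_2-2j\le\kappa_p^+$. By Lemma \ref{interp}, $h^0(\I_X\otimes\G_p(w))=\dim W(-Z)\le\kappa_p^+$.
\end{proof}

\section{The cases $c_2\le78$ and $c_2=94$}\label{sec:small}

Call an even integer $n\ge6$ \emph{essential} if $\chi_1\ge0$, or if $n$ is the smallest even integer with its value of $v$ for which $\chi_1<0$. In this section and the next we prove the following statement.

\begin{prop}\label{exist}
For every even $n\ge6$, some sheaf in $\T_n$ is natural in degree $v$. If $n$ is essential, some sheaf in $\T_n$ is minimal in degree $v$.
\end{prop}

Given an admissible pair, we consider $X_1$ in degree $w_1=v$ and $X_2$ in degree $w_2=v-1$, and write $(x_i,y_i)$ for the numbers in \eqref{xy}. The values of $\kappa_p$ for the two schemes add up to $\chi_p$. By Proposition \ref{split} and semicontinuity, it suffices to find an admissible pair such that
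\begin{itemize}
\item[(N)] both ideal sheaves are natural;
\item[(M)] if $n$ is essential, both are minimal, and for each $p$ the two values of $\kappa_p$ do not have opposite signs.
\end{itemize}

\subsection{The case $c_2=6$}
Here $v=3$. The proof of Proposition \ref{split} also works with $Y_2=\emptyset$. It shows that $\I_R\oplus\I_Z(-1)$ is a limit of members of $\T_6$, where $R$ is a general rational sextic and $Z\subset R$ is a set of 8 points that are general in $\PP^3$. The curve $R$ lies on no quadric and on exactly one cubic. The set $Z$ lies on no plane, and the quadrics through it form a pencil without fixed component. So this sheaf is natural in degree 3, and its three sections of degree 3 have no linear syzygy. Since $\G_2\subset V\otimes\G_1$, it is minimal in degree 3.

\subsection{The cases $c_2\ne6,20$}
Table \ref{table} lists admissible pairs. In every row the hypotheses of Proposition \ref{crit}(1) hold, which gives (N). It also gives (M) in the rows with $y_1=y_2=0$. The values $n=36$ and $n=60$ are not essential.

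\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c||c|c|c|c|c|c|c|}
\hline
$n$&$v$&$m_1$&$j_1$&$j_2$&$x_1,y_1$&$x_2,y_2$&$n$&$v$&$m_1$&$j_1$&$j_2$&$x_1,y_1$&$x_2,y_2$\\
\hline
8&4&6&3&8&6, 3&5, 3&46&11&26&37&50&40, 12&35, 11\\
10&5&8&2&13&13, 0&13, 0&48&11&27&39&52&27, 24&23, 22\\
12&5&8&7&12&7, 6&6, 5&50&11&28&40&55&15, 35&10, 34\\
14&6&10&5&18&18, 0&17, 0&52&12&29&44&55&62, 0&55, 0\\
16&6&10&11&17&12, 6&8, 7&54&12&30&46&57&48, 13&42, 12\\
18&6&11&13&19&4, 13&1, 13&56&12&31&48&59&34, 26&29, 24\\
22&7&13&17&22&10, 13&7, 12&58&12&32&48&63&22, 37&14, 38\\
24&8&15&14&29&30, 0&27, 0&60&12&33&52&63&6, 52&3, 48\\
26&8&16&16&31&20, 9&18, 8&62&13&34&55&64&62, 9&54, 9\\
28&8&17&18&33&10, 18&9, 16&64&13&35&57&66&47, 23&40, 22\\
30&9&18&20&35&37, 0&33, 0&66&13&36&59&68&32, 37&26, 35\\
32&9&19&22&37&26, 10&23, 9&68&13&37&58&73&20, 48&9, 51\\
34&9&20&24&39&15, 20&13, 18&70&14&38&61&69&82, 0&73, 0\\
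36&9&21&26&41&4, 30&3, 27&72&14&39&65&74&68, 13&56, 16\\
38&10&22&28&43&37, 7&32, 7&74&14&40&67&76&52, 28&41, 30\\
40&10&23&30&45&25, 18&21, 17&76&14&41&67&74&33, 46&29, 41\\
42&10&24&32&47&13, 29&10, 27&78&14&42&68&83&23, 55&8, 61\\
44&11&25&35&48&53, 0&47, 0&94&16&50&85&88&74, 29&66, 26\\
\hline
\end{tabular}
\medskip
\caption{Admissible pairs, with $m_2=n-m_1$. We take $c_1=c_2=1$ and $k=0$, except that $c_1=2$ for $n=8,12,22$, and that $c_2=2$ with $k=4,5,9$ for $n=70,76,94$ respectively.}
\label{table}
\end{table}

In the remaining rows, Lemma \ref{beta} and Theorem \ref{HH} allow the following choices:
\begin{itemize}
\item for $X_1$, take $\beta=2$ if $n=8,12$, and $\beta=4$ otherwise;
\item for $X_2$, take $\beta=4$ if $n=8,12$, and $\beta=10$ otherwise.
\end{itemize}
Substituting the entries in \eqref{kappa}, one finds that for each $p$ the two values of $\kappa_p$ are nonzero and have the same sign. One also finds that all hypotheses of Proposition \ref{crit}(2) hold, with the single exception of $(C_1)$ for $X_1$ when $n=8$. So (M) is proved except in this case.

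In the next two subsections, $H=\{x_0=0\}$ is a plane. We use the fact that a general rational curve meets $H$ in general points, which is clear from a parametrization.

\subsection{End of the case $c_2=8$}
We must show that $h^0(\I_X\otimes\G_1(4))\le\kappa_1=3$, where $X$ is a general union of a rational quintic $R$, a line $\ell$ and three points. We may assume $\ell=\{x_0=x_3=0\}$. Specialize two of the points to general points of $H$, and call the third one $P$.

A section is a quadruple $(\sigma_0,\dots,\sigma_3)$ of quartics vanishing on $X$, with $\sum x_i\sigma_i=0$. The triple $(\sigma_1,\sigma_2,\sigma_3)|_H$ is $x_3$ times a section of $\Omega_H(4)$ vanishing at 7 general points. By Lemma \ref{interp}, with $D=15$ and $A_1=6$, these sections form a space of dimension at most 1.

If the triple is zero, then $\sigma_i=x_0f_i$ for $i\ge1$, where $f_i$ lies in the 3-dimensional space $W=H^0(\I_{R\cup P}(3))$. Moreover, $\sum x_if_i=-\sigma_0$ vanishes on $\ell$ and at the two points. The space $W$ has no common factor, since $R$ lies on no quadric, and it restricts injectively to $\ell$ by Theorem \ref{HH}. So $W|_\ell$ is a hyperplane of binary cubics without base points, and its products with linear forms span all binary quartics. Hence $\ell$ imposes 5 conditions on $W^3$. The triples $(0,0,f_3)$ show that the two points impose 2 more. This leaves a space of dimension 2, so $h^0(\I_X\otimes\G_1(4))\le1+2=3$.

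\subsection{The case $c_2=20$}
Here $v=7$ and $\chi_2=-1$. We take the types $(11,1,13,10)$ and $(9,3,12,0)$, with $K$ consisting of 5 points on each of two lines. The values of $(x,y,\kappa_1,\kappa_2)$ are $(19,6,23,-1)$ for $X_1$ and $(15,4,18,0)$ for $X_2$.

\smallskip
\emph{The scheme $X_1$.} Let $B=R\cup K$, where $\deg R=11$. By Theorem \ref{HH}, the union of $R$ and two general lines imposes independent conditions on sextics, and the union of $R$ and three general lines does so on septics. By Lemma \ref{chow}, a space of sextics or septics that surjects onto a general line has rank at least 6 on a general line meeting $R$. So we can replace two of the lines, one after the other, by the two halves of $K$. Thus $\I_B$ is 7-regular, and
$$h_R(5)=0,\quad h_R(6)=17,\quad h_B(6)=7,\quad h_B(7)=32,\quad h_{B\cup L}(7)=24 .$$
In particular $\I_{X_1}$ is natural in degree 7. With $\beta=4$, Lemma \ref{bounds} gives $(A_1,A_2)=(17,39)$ for $p=1$ and $(A_1,A_2)=(8,25)$ for $p=2$. Lemma \ref{interp} with $j=13$ now shows that $\I_{X_1}$ is minimal in degree 7.

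\smallskip
\emph{The scheme $X_2$.} By Proposition \ref{crit} with $\beta=10$, its ideal sheaf is natural and 1-minimal in degree 6. It remains to prove that a section $\sigma$ of $\G_2(6)=T_{\PP^3}(4)$ that vanishes on $X_2$ is zero.

Write $X_2=Y'\cup\ell\cup Z'\cup Z''$, where $Y'$ is the union of a rational septic and a line, $\ell\subset H$ is the other line, and $Z'$ consists of 5 general points. Specialize $Z''$ to 7 general points of $H$. Write $\sigma=\sum f_i\,\partial/\partial x_i$, with quintics $f_i$ defined modulo the Euler field. Then $f_0|_H$ vanishes on $\ell$ and at $8+7$ general points, so it is zero. We may therefore take $f_0=0$. Then $f_1,f_2,f_3$ lie in the 9-dimensional space $W=H^0(\I_{Y'\cup Z'}(5))$.

The restriction map $W^3\to H^0(T_H(4))$ is injective. Indeed, an element of its kernel is $x_0$ times a section of $\I_{Y'\cup Z'}\otimes\G_2(5)$. This sheaf has no sections, by Proposition \ref{crit} for the type $(8,2,5,0)$ with $(x,y)=(9,4)$ and $\beta=2$.

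By Theorem \ref{HH}, $W$ surjects onto $H^0(\OO_\ell(5))$, with 3-dimensional kernel. Hence $W^3$ surjects onto the 13-dimensional space $H^0(T_H(4)|_\ell)$. So $\sigma|_H$ lies in a 14-dimensional space $U\subset H^0(T_H(4))$, whose elements vanish on $\ell$ and on the eight points $Y'\cap H$. By Lemma \ref{interp}, we will have $U(-Z'')=0$ once we know that $A_1=7$ is a valid bound for $U$.

Let $\theta\in H^0(T_H(b))$, with $b\ge-1$, have isolated zeros. Its multiples in $U$ have the form $\lambda g\theta$, where $\lambda$ is the equation of $\ell$, and $g$ has degree $3-b$ and vanishes at those of the eight points where $\theta\neq0$. For $b\ge1$ this gives dimension at most 6. For $b=0$ it gives at most 5, since $\theta$ has at most three zeros. For $b=-1$ it gives at most 7, unless the zero of $\theta$ is one of the eight points.

In this last case, choose coordinates such that $\theta=\partial/\partial x_1$. Then
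$$(f_1,f_2,f_3)|_H=(\lambda g+x_1u,\ x_2u,\ x_3u)$$
for a quartic $u$ through the other seven points. Such quartics form a space of dimension 8. Since $h_{Y'}(4)=1$, the quintics through $Y'$ and the first point of $Z'$ restrict injectively to $H$. Therefore each of the other four points of $Z'$ lowers the dimension of the space of possible $u$, as long as it is nonzero, and this dimension ends up at most 4. The solutions with $u=0$ form a space of dimension 3. So the total is again at most 7, and $\sigma=0$.

\section{Large second Chern class}\label{sec:large}

We now prove Proposition \ref{exist} for $n\ge80$ and $n\ne94$. Thus $v\ge15$.

\begin{Lemma}\label{gap}
In this range, $|\chi_1|\ge4$ and $|\chi_2|\ge4$.
\end{Lemma}

\begin{proof}
From \eqref{chi} we get $54\chi_1\equiv-40\pmod{6v+7}$ and $54\chi_2\equiv40\pmod{6v+5}$. So $6v+7$ divides $27\chi_1+20$, and $6v+5$ divides $27\chi_2-20$. For $|\chi|\le3$, the number $|27\chi\pm20|$ is one of $7,20,34,47,61,74,101$. Since $6v+5\ge95$, the only possibility is $6v+5=101$ and $\chi_2=-3$. This is the case $n=94$.
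\end{proof}

\subsection{Choice of the admissible pair}

For an integer $0\le d\le v/2$, put
$$m_1=\tfrac n2+d,\qquad m_2=\tfrac n2-d,\qquad s_i=\tbinom{w_i+2}{2}-m_i .$$
By \eqref{xy}, schemes of these degrees have $x_i+y_i=s_i$. From \eqref{vr} we obtain
\begin{equation}\label{sbig}
s_1-s_2=v+1-2d\ge1,\qquad s_2>\tfrac13(v^2-1)\ge4v .
\end{equation}
In terms of $y_i$, formula \eqref{kappa} reads
$$\kappa_1=2s_i-3y_i-w_i-2,\qquad\kappa_2=s_i-3y_i-w_i-1 .$$
Let $[l_i,u_i]$ be the interval of integers $y_i\in[0,s_i]$ for which $\kappa_1$ and $\kappa_2$ are nonzero and have the signs of $\chi_1$ and $\chi_2$. It is nonempty, by \eqref{sbig} and because $\chi_1>\chi_2$. The differences $l_1-l_2$ and $u_1-u_2$ lie between 0 and $s_1-s_2$. Each endpoint changes by at most 1 when $d$ changes by 1.

An admissible pair has $y_1+y_2=\bar y$, where $\bar y=-\chi_3=(2v+1)r/6$. We claim that
$$l_1+l_2\le\bar y\le u_1+u_2 .$$
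If $l_1=l_2=0$, the first inequality is clear. Otherwise there is a $p$ with $\chi_p<0$ such that $\kappa_p\ge-3$ at both $l_1$ and $l_2$. Then $\bar y<l_1+l_2$ would give $\chi_p\ge-3$, contrary to Lemma \ref{gap}. The second inequality is proved in the same way, using $s_1+s_2-\bar y=\chi_0>0$. Define
$$y_1=\max\{\lceil\bar y/2\rceil,\ l_1,\ \bar y-u_2\},\qquad y_2=\bar y-y_1 .$$
Then $y_i\in[l_i,u_i]$ and
\begin{equation}\label{ydiff}
0\le y_1-y_2\le v+1-2d .
\end{equation}

Next, consider the integer
\begin{align*}
z(d)&=y_1+2+\tbinom{v+2}{3}-\tfrac12n(v+1)-d(v-4)\\
&=\tfrac16v(v+1)-\tfrac1{12}r+\tfrac12(y_1-y_2)+2-d(v-4).
\end{align*}
We have $z(0)\ge1$ and $z(d)\le z(d+1)+v-3$. If $z(d)\ge1$, then \eqref{ydiff} gives $6d(v-3)\le v^2+4v+9$, and hence $6d\le v+9$. Fix the largest $d$ with $z=z(d)\ge1$. Then $z\le v-3$, which together with $r\le2v$ gives $6d(v-4)\ge v^2-6v+30$. In summary,
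\begin{equation}\label{dz}
1\le z\le v-3,\qquad v-1\le6d\le v+9 .
\end{equation}

We take $c_1=1$, $c_2=2$ and
$$j_1=2m_2-3-(z-d)^-,\qquad k=(z-d)^+,\qquad j_2=2m_1-z .$$
These numbers satisfy \eqref{adm1} and \eqref{adm2}. By the definition of $z$, formula \eqref{xy} returns the chosen value of $y_1$, and hence also that of $y_2$. From \eqref{dz} we get
\begin{equation}\label{js}
j_1\ge n-3d-2,\qquad j_1-k\ge n-d-v,\qquad j_2\ge n+2d-v+3 .
\end{equation}
Moreover $k\le v-2$ and $m_1>v(v+1)/6$. So Proposition \ref{crit}(1) applies to both schemes and gives (N). The sign condition in (M) holds by construction.

\subsection{Verification of the inequalities}

Assume that $n$ is essential. Since $\chi_1\ge0$ implies $r\le4v/3$, we have $r\le4v/3+6$. For $v\ge15$ it follows that
$$n-\frac{\bar y}2=\frac{v(v+1)}3-\frac{r(2v-3)}{12}\ \ge\ \frac{v^2}9-\frac v3+\frac32\ \ge\ \frac{5v+45}6 .$$
Combining this with \eqref{ydiff}, \eqref{dz} and \eqref{js}, we obtain $y_1\le j_1-2$ and $y_2\le j_2$.

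From now on we drop the index $i$, and understand $k=0$ for the second scheme. We claim that
\begin{equation}\label{sj}
s\ge4w,\qquad 2s\le3(j-k)+2w-26 .
\end{equation}
The first inequality follows from \eqref{sbig}. By \eqref{js}, the second follows for $X_1$ from $4n\ge v^2+4v+28+d$, and for $X_2$ from $4n\ge v^2+2v+19$. Both hold because $3n\ge v(v+1)$ and $v\ge15$.

The two rational curves have degrees at least $(v^2+2v-1)/6$ and $(v^2-15)/6$, respectively. Theorem \ref{HH} then gives $h_R(w-3)=0$ for both. So we take $\beta=\max\{10,h_R(w-2)\}$. We may assume $y>0$, by Proposition \ref{crit}(1).

Since $x+y=s\ge4w$, we have $y\ge w$ or $x\ge3w+1$. As $k+(c-1)w\le w$, the first term in $(C_1)$ is at most $\kappa_1^+$. So is the second term, since $x\le y$ or $x\ge w+2$. It remains to check the conditions involving $\beta$.

\smallskip
\emph{Case $\beta=10$.} By \eqref{sj} we have $\beta\le j$. If the third term in $(C_1)$ exceeded $\kappa_1^+$, we would have $x\ge j-8$ and $y\ge x+j-w-10$. Then $s\ge3j-w-26\ge2s-3w$, which contradicts $s\ge4w$. If $(C_2)$ failed, we would have $x\ge j-k+w-8$ and $2y\ge j-k-9$. Then $2s\ge3(j-k)+2w-25$, which contradicts \eqref{sj}.

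\smallskip
\emph{Case $\beta=h_R(w-2)>10$.} The set $B\setminus R$ lies in a plane, so $\beta\le h_B(w-1)=j-y$. Hence $\beta\le j$, and the third term in $(C_1)$ is smaller than the second. Finally,
$$\beta=\chi(\I_R(w-2))=w+1-x-2y+j+k+(c-1)(w-1).$$
So the left side of $(C_2)$ equals $2k+(c-1)(w-1)-2y\le2w-2y$. This is at most 0 if $y\ge w$, and at most $\kappa_2$ if $x\ge3w+1$.

\smallskip
Thus Proposition \ref{crit}(2) gives (M), and the proof of Proposition \ref{exist} is complete.

\section{The resolution of the general bundle}\label{sec:main}

\begin{Theorem}\label{main}
Let $n\ge6$ be even, and let $\E$ be a general bundle in the Hartshorne component $\mathcal{H}(n)$ of $\mathcal{B}(-1,n)$. Then $\E$ has natural cohomology, and its minimal free resolution is \eqref{res}.
\end{Theorem}

\begin{proof}
We first show that $\T_n$ contains a sheaf that is minimal in degree $v$ also when $n$ is not essential. In that case there is an essential $n_0<n$ with the same $v$ and with $\chi_2<\chi_1<0$. Proposition \ref{exist} gives $\F_0\in\T_{n_0}$ with $H^0(\F_0\otimes\G_p(v))=0$ for $p=1,2$. Adding $(n-n_0)/2$ disjoint conics to the curve defining $\F_0$ gives a subsheaf of $\F_0$ that belongs to $\T_n$, and it has the same vanishing.

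Every $\F\in\T_n$ satisfies $H^2(\F(t))=H^3(\F(t))=0$ for $t\ge-1$, by its defining sequence. Propositions \ref{comp} and \ref{exist} and semicontinuity now show that $\E$ is natural and minimal in degree $v$, and that $H^2(\E(t))=H^3(\E(t))=0$ for $-1\le t\le v-1$. In particular, $\E$ is $(v+1)$-regular, and Lemma \ref{betti} gives the resolution.

For $-1\le t<v$ only $H^1(\E(t))$ can be nonzero, and for $t\ge v$ only $H^0(\E(t))$. The twists $t\le-2$ are covered by the duality $H^i(\E(t))\simeq H^{3-i}(\E(-3-t))^\vee$.
\end{proof}

\begin{Remark}
When $\chi_1\ge0$, the theorem shows that $H^0_*(\E)$ is generated in its lowest degree, so the first twist of $\E$ that has a section is globally generated. The smallest example is $n=8$, where the resolution is
$$0\to\OO(-7)^{6}\to\OO(-5)^{5}\oplus\OO(-6)^{10}\to\OO(-4)^{11}\to\E\to0 .$$
\end{Remark}

\end{document}
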